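\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\ph{\phi}
\def\La{\Lambda}
\def\Om{\Omega}
\def\ol{\overline}
\def\sm{\mathsf m}
\def\ind{\mathbf 1}
\def\cq{/\!\!/}
\def\Hoeld{\operatorname{H\ddot{o}ld}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Tame functions of smooth maps]{Tame functions of smooth maps:\\ optimal Sobolev regularity and selections of bounded variation}
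\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ph$ be a function which is semialgebraic, or definable in any o-minimal structure, and H\"older continuous with exponent $1/s$, where $s=k+\al>1$. We prove that, for every map $f$ of class $C^{k,\al}$, the composite $\ph\circ f$ is a Sobolev function with gradient in weak $L^{s/(s-1)}$. Hypothesis and conclusion are optimal. Thus the Sobolev regularity of radicals and of roots of polynomials is a consequence of tameness and H\"older continuity alone. For definable $1/s$-H\"older set-valued maps with arbitrary nonempty closed values we obtain $SBV$-selections along $f$, with the same exponents and in any number of variables. We characterize the semialgebraic systems with closed solution sets that are solvable in $BV$ for all smooth coefficients. As an application, $C^{d-1,1}$-maps into the quotient of any representation of a complex reductive group, with basic invariants of degree at most $d$, have $SBV$-lifts, and smooth curves have absolutely continuous lifts.
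\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main results}

Let $X\subseteq\R^N$ and let $F:X\leadsto\R^n$ be a set-valued map. We think of $F(z)$ as the solution set of a system of polynomial equations and inequalities with coefficient vector $z$. Let the coefficients depend smoothly on parameters, $z=f(x)$ for $x\in\Om\subseteq\R^m$. A \emph{selection} of $F\circ f$ is a map $y:\Om\to\R^n$ such that
\[
 y(x)\in F(f(x))\quad\text{ for all }x\in\Om.
\]

The model case is a single monic equation of degree $d$ in one complex unknown. Parusi\'nski and Rainer proved that its continuous solutions lie in $W^{1,q}$ for $q<\frac d{d-1}$ if $f$ is of class $C^{d-1,1}$ \cite{PR18}. They also proved that solutions of bounded variation exist if $f$ has sufficiently many derivatives, in terms of $d$ and $m$ \cite{PR20}. Both proofs depend on splitting the polynomial into factors of lower degree, which has no counterpart for general systems. This raises the question:
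\begin{quote}
\emph{Which systems with smooth coefficients have solutions of Sobolev class or of bounded variation, and what determines the exponents?}
\end{quote}

We answer it for systems that are \emph{definable} in an o-minimal expansion of the real field. The reader may take this to mean semialgebraic; the results are new in that case too. Throughout the paper,
\[
 k\in\N_{\ge1},\qquad \al\in(0,1],\qquad s:=k+\al,\qquad p:=\frac{s}{s-1},
\]
and $\|\cdot\|_{p,w,\Om}$ is the quasinorm of the weak Lebesgue space $L^p_w(\Om)$. The central result concerns single-valued functions.

\begin{theorem}\label{thm:comp}
Let $\ph:X\to\R$ be a definable function on $X\subseteq\R^N$ such that
\[
 |\ph(z)-\ph(z')|\le H|z-z'|^{1/s},\quad z,z'\in X.
\]
\begin{enumerate}
\item Let $I$ be a bounded open interval and $f\in C^{k,\al}(\ol I,\R^N)$ with $f(I)\subseteq X$. Then $\ph\circ f$ is absolutely continuous and
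\begin{equation}\label{eq:main}
 \|(\ph\circ f)'\|_{p,w,I}\le CH\max\Big\{\big(\Hoeld_{\al,I}(f^{(k)})\big)^{1/s}|I|^{1/p},\ \|f'\|_{L^\infty(I)}^{1/s}\Big\}.
\end{equation}
\item Let $\Om\subseteq\R^m$ be a bounded Lipschitz domain and $f\in C^{k,\al}(\ol\Om,\R^N)$ with $f(\Om)\subseteq X$. Then $\ph\circ f\in W^{1,q}(\Om)$ for $1\le q<p$, and
\[
 \|\nabla(\ph\circ f)\|_{p,w,\Om}\le CH\,\|f\|_{C^{k,\al}(\ol\Om)}^{1/s}.
\]
\end{enumerate}
The constants depend only on $s$, on a definable family containing $\ph$, and in \textup{(2)} on $\Om$.
\end{theorem}

By the {\L}ojasiewicz inequality, the theorem applies, for some $s$, to every continuous semialgebraic or subanalytic function on a compact set.

For $\ph(z)=|z|^{1/s}$ on $\R$, \eqref{eq:main} is the inequality of Ghisi and Gobbino \cite{GG13}. The ordered real parts, and likewise the ordered imaginary parts, of the roots of a monic polynomial of degree $d$ are $1/d$-H\"older on bounded sets of coefficients, and this yields the theorem of \cite{PR18}. The map $A\mapsto A^{1/s}$ is $1/s$-H\"older on positive semidefinite matrices \cite[Theorem X.1.1]{Bh97}, so we also get a matrix version of the lemma of Colombini, Jannelli, and Spagnolo \cite{CJS83}.

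\begin{remark}\label{rem:opt}
The example $\ph(z)=|z|^{1/s}$, $f(t)=t$ shows that $L^p_w$ cannot be replaced by $L^p$. The order of differentiability is optimal for each individual $\ph$ on a bounded convex set $X$. Indeed, suppose that the pointwise variation of $\ph\circ f$ is bounded on bounded sets of $C^{k,\al}$-curves $f:[0,1]\to X$. The curves
\[
 f(t)=z+(z'-z)\sin^2(\pi\nu t/2),\qquad \nu=\lceil|z-z'|^{-1/s}\rceil,\quad z\ne z'\in X,
\]
form such a set, and $\ph\circ f$ has variation at least $\nu|\ph(z)-\ph(z')|$. So $\ph$ is $1/s$-H\"older.
\end{remark}

For set-valued maps, jumps cannot be avoided, but the exponents stay the same. We write $d_H$ for the Hausdorff distance. For $y\in BV$, $Dy$ is the distributional derivative and $\nabla y$ is the density of its absolutely continuous part.

\begin{theorem}\label{thm:sel}
Let $F:X\leadsto\R^n$ be definable with nonempty closed values, and assume that
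\[
 d_H(F(z),F(z'))\le H|z-z'|^{1/s},\quad z,z'\in X.
\]
Let $m\ge1$, let $\Om\subseteq\R^m$ be a bounded Lipschitz domain, and let $f\in C^{k,\al}(\ol\Om,\R^N)$ with $f(\Om)\subseteq X$. Then $F\circ f$ has a bounded selection $y\in SBV(\Om,\R^n)$ such that
\begin{equation}\label{eq:sel}
 |Dy|(\Om)+\|\nabla y\|_{p,w,\Om}\le C(F,s,\Om)\,\|f\|^{1/s}_{C^{k,\al}(\ol\Om)}.
\end{equation}
\end{theorem}

The values of $F$ need not be finite, convex, or bounded, and their dimension and topology may vary.

If one does not insist on a particular $s$, continuity of $F$ can be weakened to a condition which is necessary and sufficient. The \emph{Glaeser refinements} of $F$ are defined by $F_0:=F$ and
\[
 F_{j+1}(z):=\{y\in F_j(z):\dist(y,F_j(z'))\to0\text{ as }X\ni z'\to z\}.
\]
So $F$ is lower semicontinuous if and only if $F_1=F$.

\begin{theorem}\label{thm:char}
Let $X\subseteq\R^N$ be a compact semialgebraic set and let $F:X\leadsto\R^n$ be semialgebraic with closed values. The following conditions are equivalent.
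\begin{enumerate}
\item For every $C^\infty$-curve $f:[0,1]\to X$ there is $y\in BV((0,1),\R^n)$ with $y(t)\in F(f(t))$ for almost every $t$.
\item $F_{\dim X+1}(z)\ne\emptyset$ for all $z\in X$.
\item $F$ contains a lower semicontinuous map with nonempty values.
\item There is an integer $s\ge2$ such that the conclusion of Theorem \ref{thm:sel} holds for all $m$, all bounded Lipschitz domains $\Om\subseteq\R^m$, and all $f\in C^{s-1,1}(\ol\Om,\R^N)$ with $f(\Om)\subseteq X$.
\end{enumerate}
\end{theorem}

Condition (2) can be decided by quantifier elimination. Condition (3) holds for the fibers of any open surjective map, for instance a faithfully flat morphism of complex affine varieties. It fails for the unit eigenvectors of symmetric $2\times2$ matrices near $0$.

Our last result treats lifting over invariants. Let $V$ be a finite-dimensional rational representation of a complex reductive group $G$. Let $\si=(\si_1,\dots,\si_N)$ be homogeneous generators of $\C[V]^G$ of degrees $1\le d_j\le d$, where $d\ge2$. A \emph{lift} of $f:\Om\to\si(V)$ is a map $y:\Om\to V$ with $\si\circ y=f$.

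\begin{theorem}\label{thm:inv}
In this setting the following holds.
\begin{enumerate}
\item Let $\Om\subseteq\R^m$ be a bounded Lipschitz domain. Every $f\in C^{d-1,1}(\ol\Om,\C^N)$ with values in $\si(V)$ has a lift $y\in SBV(\Om,V)$ such that
\[
 \|y\|_{BV(\Om)}+\|\nabla y\|_{\frac d{d-1},w,\Om}\le C(V,\si,d,\Om)\max_{1\le j\le N}\|f_j\|_{C^{d-1,1}(\ol\Om)}^{1/d_j}.
\]
\item There is an integer $s\ge2$, depending only on the representation, such that every $C^{s-1,1}$-curve $f:[0,1]\to\si(V)$ has an absolutely continuous lift with derivative in $L^{s/(s-1)}_w$.
\end{enumerate}
\end{theorem}

Cyclic groups acting on $\C$ show that the exponents in (1) cannot be improved in general. The setting of \cite{PR20} is that of the symmetric group acting on $\C^d$.

\subsection{Background}

The regularity of roots became important through the Cauchy problem for weakly hyperbolic equations. Bronshtein \cite{Br79} proved Lipschitz regularity when all roots are real. Radicals of nonnegative functions were studied in \cite{CJS83}, and the sharp estimate for radicals is due to \cite{GG13}. Spagnolo's question \cite{Sp00} whether complex roots are absolutely continuous was answered in \cite{PR16} by resolution of singularities. The optimal range of Sobolev exponents was found in \cite{PR18} and the $BV$-theorem in \cite{PR20}. See \cite{PRsurvey} for a survey and \cite{PR24,PR26} for the stability of these results.

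The Sobolev theorem was extended in \cite{PR21} to finite groups, to polar representations, and to curves in the stable locus of a reductive group. A general $BV$-lifting theorem is anticipated there but not proved. For arbitrary reductive groups, absolutely continuous lifts were known for smooth curves satisfying a genericity condition \cite{LMR12}, and $SBV$-lifts for quasianalytic maps \cite{Ra12}.

Definable selection theorems are known for convex values \cite{AT19} and for affine values \cite{PR23}. Without convexity, a compact-valued map of bounded variation on an interval has a selection of bounded variation \cite{He71,Ch04}. In Theorem \ref{thm:sel} no such hypothesis is made on $F\circ f$. For $BV$-lifts over coverings of compact manifolds see \cite{DI03,CO20}.

\subsection{Idea of the proof}

\subsubsection{The single-valued case}
If $f$ is a polynomial of degree $k$, then $u=\ph\circ f$ has a bounded number of monotonicity intervals. Comparing $f$ with its Taylor polynomials in order to exploit such finiteness is Yomdin's method \cite{YC04}. In our problem the comparison is critical: on an interval of length $h$ it changes $u$ by $O(h)$, and these errors cannot be summed over all scales.

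We therefore include the Taylor remainder and the scale $\rho$ of a regularization $\ph_\rho$ among the variables of a definable set. The quasiconvex decomposition of that set shows that the points where $\ph_\rho\circ f$ has a prescribed slope lie close to a bounded number of lines. This holds simultaneously for all scales in a cone over any base point (Lemma \ref{lem:align}). Lines of different slopes meet only once, and this leads to a packing estimate for the intervals on which $u$ is far from affine (Proposition \ref{prop:pack}). The other intervals are handled by a good-$\la$ inequality in the style of \cite{BG70}.

\subsubsection{The set-valued case}
We cut and paste continuous functions along level sets chosen by the coarea formula, as is done in \cite{PR20}. In place of formulas for the roots we use a finite decision tree whose entries are continuous definable functions, so that Theorem \ref{thm:comp} applies to them. For Theorem \ref{thm:sel} the tree comes from an iteration which moves a point towards $F(z)$ and depends on $F(z)$ in a Lipschitz way. O-minimality forces the iteration to reach $F(z)$ in a bounded number of steps.

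\subsection{Open problems}

The discontinuities in \cite{PR20} lie on finitely many differentiable hypersurfaces, whereas our jump sets are only shown to be rectifiable. \emph{Can they be chosen more regular in Theorem \ref{thm:sel}?} The integer $s$ in Theorem \ref{thm:inv}(2) is a {\L}ojasiewicz exponent. \emph{Can one always take $s=d$?}

\subsection{Structure of the paper}

Section \ref{sec:back} collects the results we quote. The packing estimate is proved in Section \ref{sec:pack}, and Theorem \ref{thm:comp} in Section \ref{sec:comp}. Selection trees are introduced in Section \ref{sec:trees}. They are constructed in Sections \ref{sec:sel}, \ref{sec:char}, and \ref{sec:inv}, which contain the proofs of Theorems \ref{thm:sel}, \ref{thm:char}, and \ref{thm:inv}.

\subsection*{Notation}

The Lebesgue measure of $E$ is $|E|$, and
\[
 \|g\|_{p,w,\Om}:=\sup_{\la>0}\la\,|\{x\in\Om:|g(x)|>\la\}|^{1/p}.
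\]
The $\al$-H\"older seminorm of $g$ on $I$ is $\Hoeld_{\al,I}(g)$. The norm of $C^{k,\al}(\ol\Om)$ is the sum of the sup-norms of the derivatives up to order $k$ and the $\al$-H\"older seminorms of those of order $k$. We write $B_r(x)$ for open balls and $t_+:=\max\{t,0\}$.

\section{Background on definable sets and functions of bounded variation}\label{sec:back}

\subsection{Definable sets}

We fix an o-minimal expansion of the real field. Its expansion by $\exp$ is again o-minimal \cite{Spe99}, so we may assume that all real powers are definable. A set-valued map is definable if its graph is. A \emph{definable family} is the family of fibers of a definable set under a coordinate projection.

We use freely cell decomposition, the monotonicity theorem, uniform finiteness in definable families, definable choice, triangulation, Hardt's triviality theorem, partitions of unity, and Tietze's theorem; see \cite{vdD98}. For the semialgebraic {\L}ojasiewicz inequality and the Nash curve selection lemma see \cite{BCR98}. We need two further results.

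\begin{theorem}[Quasiconvex decomposition {\cite[Section 1]{KP06}; see also \cite{KC07}}]\label{thm:KP}
For every definable family of subsets of a Euclidean space there are constants $K$ and $C$ with the following property. Each member $S$ is the union of at most $K$ pieces such that any two points $a,b$ of the same piece are joined in $S$ by an arc of length at most $C|a-b|$.
\end{theorem}

\begin{theorem}[Hausdorff limits \cite{MS94,LS04}]\label{thm:limits}
The Hausdorff limit of a convergent sequence in a bounded definable family of nonempty compact sets is definable.
\end{theorem}

\subsection{Functions of bounded variation}

We follow \cite{AFP00}. A function $g\in BV$ belongs to $SBV$ if $Dg$ has no Cantor part. If two $BV$-functions agree on a Borel set, then so do their gradients $\nabla$, almost everywhere on that set \cite[Proposition 3.73, Theorem 3.83]{AFP00}.

Let $U\subseteq\R^m$ be open and let $r\ge0$ be continuous on $U$. For $h\in W^{1,1}_{\rm loc}(U)$, almost all sets $\{h\ge\tau\}$ have locally finite perimeter in $U$, and the coarea formula \cite[Theorem 3.40]{AFP00} gives
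\begin{equation}\label{eq:coarea}
 \int_\R\int_U r\,d|D\ind_{\{h\ge\tau\}}|\,d\tau=\int_U r|\nabla h|\,dx.
\end{equation}
Let $g\in SBV_{\rm loc}(U,\R^n)$ with $|g|\le r$, and let $E$ have locally finite perimeter in $U$. By the chain rule \cite[Theorem 3.96]{AFP00}, $g\ind_E\in SBV_{\rm loc}(U,\R^n)$ and
\begin{equation}\label{eq:product}
 |D(g\ind_E)|\le|Dg|+r\,|D\ind_E|.
\end{equation}

\section{A packing estimate}\label{sec:pack}

In this section $\ph:\R^N\to\R$ belongs to a fixed definable family and satisfies
\begin{equation}\label{eq:hoelder}
 |\ph(z)-\ph(z')|\le|z-z'|^{1/s}.
\end{equation}
Constants depend only on $s$ and on the family. Let $I$ be a compact interval, $f\in C^{k,\al}(I,\R^N)$, and $M>\Hoeld_{\al,I}(f^{(k)})$. We set
\[
 u:=\ph\circ f,\qquad \La:=\max\big\{M^{1/s}|I|^{1/p},\ \|f'\|_{L^\infty}^{1/s}\big\}.
\]
Thus $\La^p=\max\{M^{1/(s-1)}|I|,\|f'\|_{L^\infty}^{1/(s-1)}\}$. The Taylor polynomial $P_x$ of $f$ of degree $k$ at $x\in I$ satisfies
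\begin{equation}\label{eq:taylor}
 |f(t)-P_x(t)|\le M|t-x|^s,\qquad |f'(t)-P_x'(t)|\le M|t-x|^{s-1}.
\end{equation}

\subsection{Regularization}

Convolution need not preserve definability, so we use the regularization of Lasry and Lions \cite{LL86}. For $\rho>0$ put
\begin{align*}
 \psi_\rho(z)&:=\min_{v\in\R^N}\big(\ph(z+v)+\rho^{1-2s}|v|^2\big),\\
 \ph_\rho(z)&:=\max_{v\in\R^N}\big(\psi_\rho(z+v)-2\rho^{1-2s}|v|^2\big).
\end{align*}

\begin{lemma}\label{lem:reg}
The functions $\ph_\rho$ form a definable family of $C^1$-functions satisfying \eqref{eq:hoelder}. Moreover,
\[
 |\ph_\rho-\ph|\le\rho,\qquad |\nabla\ph_\rho|\le4\rho^{1-s},\qquad |\ph_\rho-\ph_{\rho'}|\le C|\rho-\rho'|.
\]
\end{lemma}

\begin{proof}
Both operations preserve definability and \eqref{eq:hoelder}. Comparison with $v=0$ shows that every extremal $v$ satisfies $\rho^{1-2s}|v|^2\le|v|^{1/s}$, that is, $|v|\le\rho^s$. Hence $\ph-\rho\le\psi_\rho\le\ph$ and $\psi_\rho\le\ph_\rho\le\psi_\rho+\rho$.

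By \cite{LL86}, $\ph_\rho$ is $C^1$ if $\ph$ is bounded. The general case follows by truncation, since $\ph_\rho(z)$ depends only on the values of $\ph$ within distance $2\rho^s$ of $z$. If $v$ is a maximizer at $z$, then the function $\psi_\rho(z+v)-2\rho^{1-2s}|z+v-\cdot\,|^2$ touches $\ph_\rho$ from below at $z$. So $|\nabla\ph_\rho(z)|=4\rho^{1-2s}|v|\le4\rho^{1-s}$.

If $\rho\le\rho'\le2\rho$, all extrema may be taken over $|v|\le(2\rho)^s$, and there we have $|\rho^{1-2s}-\rho'^{\,1-2s}|\,|v|^2\le C|\rho-\rho'|$. This gives the last inequality for such $\rho,\rho'$, and hence for all.
\end{proof}

We write $u_\rho:=\ph_\rho\circ f$. Then $u_\rho\in C^1(I)$ and $|u_\rho-u|\le\rho$.

\subsection{Points of prescribed slope}

\begin{lemma}\label{lem:align}
There are constants $K,C_0\ge1$ such that, for all $x\in I$, $\xi\in\R$, and $\de>0$, the set
\[
 \Gamma(x,\xi,\de):=\big\{(t,\rho)\in I\times(0,\infty): 0<M|t-x|^{s-1}\le\de\rho^{s-1},\ u_\rho'(t)=\xi\big\}
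\]
can be partitioned into at most $K$ classes so that any two elements $(t,\rho)$, $(t',\rho')$ of one class satisfy
\begin{equation}\label{eq:align}
 |u(t)-u(t')-\xi(t-t')|\le C_0\big(\de|t-t'|+\rho+\rho'\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $f(t)=P_x(t)+M|t-x|^{s-1}w(t)$, with $w(x):=0$. By \eqref{eq:taylor}, $w$ is continuous and $|w'(t)|\le s$ for $t\ne x$. So $w$ is $s$-Lipschitz.

Now regard $w\in\R^N$ as an independent variable. For $t\in\R\setminus\{x\}$ and $r>0$ define
\[
 \Phi(t,r,w):=\ph_{\de r}\big(P_x(t)+M|t-x|^{s-1}w\big)-\xi t,
\]
and consider
\[
 S:=\big\{(t,r,w): 0<M|t-x|^{s-1}\le\de(\de r)^{s-1},\ |\partial_t\Phi(t,r,w)|\le4s\de\big\}.
\]
The set $S$ belongs to a fixed definable family. Its parameters are those of $\ph$, the numbers $x,\xi,\de,M$, and the coefficients of $P_x$.

By Lemma \ref{lem:reg}, $\Phi$ is $C^1$ in $(t,w)$ for fixed $r$, and it is $C\de$-Lipschitz in $r$. The first condition in the definition of $S$ implies $|\nabla_w\Phi|\le4\de$. Consequently,
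\[
 \limsup_{b\to a}\frac{|\Phi(b)-\Phi(a)|}{|b-a|}\le C\de\quad\text{ for every }a\in S.
\]
Along an arc in $S$, the function $\Phi$ therefore changes by at most $C\de$ times the length. By Theorem \ref{thm:KP}, $S$ is a union of at most $K$ pieces on each of which $\Phi$ is $C\de$-Lipschitz.

Let $(t,\rho)\in\Gamma(x,\xi,\de)$. Differentiating the identity $\Phi(t,\rho/\de,w(t))=u_\rho(t)-\xi t$ gives $\partial_t\Phi+\nabla_w\Phi\cdot w'(t)=0$ at the point $(t,\rho/\de,w(t))$. Hence this point belongs to $S$. We classify $(t,\rho)$ by the first piece that contains it. For two elements of one class,
\[
 |u_\rho(t)-u_{\rho'}(t')-\xi(t-t')|\le C\de\big((1+s)|t-t'|+|\rho-\rho'|/\de\big).
\]
Since $|u_\rho-u|\le\rho$, this implies \eqref{eq:align}.
\end{proof}

\subsection{Intervals on which $u$ is far from affine}

For an interval $J\subseteq I$ with endpoints $a<b$ set
\[
 \sm(J):=\frac{u(b)-u(a)}{|J|},\qquad \be(J):=\frac1{|J|}\sup_{t\in J}\big|u(t)-u(a)-\sm(J)(t-a)\big|.
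\]
By \eqref{eq:hoelder},
\begin{equation}\label{eq:osc}
 \be(J)|J|\le\osc_Ju\le\big(\|f'\|_{L^\infty}|J|\big)^{1/s}.
\end{equation}

\begin{proposition}\label{prop:pack}
Let $\mu>0$ and $A\ge1$. Let $\mathcal J$ be a countable family of compact intervals $J\subseteq I$ with $\be(J)>\mu$ and $|\sm(J)|\le A\mu$. Then
\[
 \Big|\bigcup_{J\in\mathcal J}J\Big|\le CA\,\mu^{-p}\La^p.
\]
\end{proposition}

\begin{proof}
We may assume that $\mathcal J$ is finite. With $C_0$ from Lemma \ref{lem:align}, put
\[
 \rho_J:=\frac{\mu|J|}4,\qquad \de:=\frac\mu{8C_0},\qquad \theta:=\frac\mu4\Big(\frac\de M\Big)^{1/(s-1)}.
\]
Then $|I|/\theta\le C\mu^{-p}\La^p$. So we may assume that $\theta\ge2$.

\emph{Step 1: two slopes in each interval.} Let $J\in\mathcal J$. The difference between $u_{\rho_J}$ and the chord of $u$ over $J$ has modulus at most $\mu|J|/4$ at the endpoints, and at least $3\mu|J|/4$ at some interior point. By the mean value theorem and continuity, $u_{\rho_J}'$ takes on $J$ all values in $[\sm(J)-\mu/2,\sm(J)+\mu/2]$. In particular, it takes two values $\xi$ and $\xi+\mu/2$ with $\xi\in\frac\mu2\Z$ and $|\xi|\le(A+1)\mu$. There are at most $9A$ such $\xi$. Hence it suffices to prove the bound $C\mu^{-p}\La^p$ when $\xi$ is the same for all $J\in\mathcal J$.

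Choose $a_J,b_J\in J$ at minimal distance such that $u_{\rho_J}'(a_J)=\xi$ and $u_{\rho_J}'(b_J)=\xi+\mu/2$. Between these points, $0\le u_{\rho_J}'-\xi\le\mu/2$. Thus $v(t):=u(t)-\xi t$ satisfies
\begin{equation}\label{eq:ab}
 |v(a_J)-v(b_J)|\le\mu|J|/2+2\rho_J=\mu|J|.
\end{equation}

\emph{Step 2: shadows.} Define $J^\sharp:=\{x\in I:\dist(x,J)\le\theta|J|/2\}$. Then $|J^\sharp|\ge\min\{\theta|J|/2,|I|\}$. Fix $x\in I$ different from all $a_J$ and $b_J$. If $x\in J^\sharp$, then $|t-x|\le\theta|J|=(\de/M)^{1/(s-1)}\rho_J$ for all $t\in J$, and so
\[
 (a_J,\rho_J)\in\Gamma(x,\xi,\de),\qquad (b_J,\rho_J)\in\Gamma(x,\xi+\mu/2,\de).
\]
In this way Lemma \ref{lem:align} assigns to $J$ one of at most $K^2$ pairs of classes.

Suppose that $J$ and $J'$ receive the same pair. Set $\ell:=|J|+|J'|$ and $D:=|b_J-b_{J'}|$. By \eqref{eq:align},
\[
 |v(a_J)-v(a_{J'})|\le\frac\mu8(D+\ell)+\frac{C_0\mu\ell}4,\qquad
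 |v(b_J)-v(b_{J'})|\ge\frac{3\mu}8D-\frac{C_0\mu\ell}4.
\]
By \eqref{eq:ab}, the left-hand sides differ by at most $\mu\ell$. It follows that $D\le7C_0\ell$, whence
\begin{equation}\label{eq:close}
 \dist(J,J')\le14C_0\max\{|J|,|J'|\}.
\end{equation}

\emph{Step 3: covering.} Go through $\mathcal J$ in order of decreasing length. Keep an interval unless it satisfies \eqref{eq:close} with one that has already been kept. The resulting family $\mathcal J_0$ satisfies
\[
 \Big|\bigcup_{J\in\mathcal J}J\Big|\le(28C_0+3)\sum_{J\in\mathcal J_0}|J|.
\]
By Step 2, almost every $x\in I$ lies in at most $K^2$ of the sets $J^\sharp$, $J\in\mathcal J_0$. Therefore
\[
 \sum_{J\in\mathcal J_0}\min\{\theta|J|/2,|I|\}\le K^2|I|.
\]
So the intervals of $\mathcal J_0$ with $\theta|J|/2\le|I|$ have total length at most $2K^2|I|/\theta\le C\mu^{-p}\La^p$, and there are at most $K^2$ others. By \eqref{eq:osc}, each of the latter has length at most $\mu^{-p}\|f'\|_{L^\infty}^{1/(s-1)}\le\mu^{-p}\La^p$.
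\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:comp}

\subsection{Reductions}

We may assume $H>0$. Replacing $\ph$ by
\[
 z\mapsto\inf_{z'\in X}\big(H^{-1}\ph(z')+|z-z'|^{1/s}\big),
\]
we may assume that $X=\R^N$ and that \eqref{eq:hoelder} holds. These extensions again lie in a fixed definable family.

Part (2) follows from part (1). Indeed, by Whitney's theorem $f$ extends to $\R^m$ with comparable $C^{k,\al}$-norm (cf.\ \cite[Section 3.2]{PR20}). Take a cube containing $\Om$ and apply (1) on the segments parallel to its edges. Then $\ph\circ f$ is absolutely continuous on these segments, and Fubini's theorem bounds the distribution functions of its partial derivatives.

It suffices to prove (1) for $\ph\in C^1$. For then \eqref{eq:main} holds for all $\ph_\rho$ with one constant, by Lemma \ref{lem:reg}. As $\rho\to0$, the functions $u_\rho$ converge to $u$ uniformly, and hence weakly in $W^{1,q}$ for $1<q<p$. The bound passes to the limit, because $\|g\|_{p,w,I}$ is comparable to $\sup_E|E|^{-1/s}\int_E|g|$, which is weakly lower semicontinuous.

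So we are in the setting of Section \ref{sec:pack} with $u\in C^1(I)$, and we must show that $\|u'\|_{p,w,I}\le C\La$. By symmetry it is enough to do so on the left half $I_0$ of $I$.

\subsection{A good-$\la$ inequality}

For a dyadic subinterval $Q=[a,a+h)$ of $I_0$ put $Q^*:=[a,a+2h]\subseteq I$. Let $E_\la$ be the union of all dyadic $Q$ with $|\sm(Q)|>\la$. It contains $\{t\in I_0:|u'(t)|>\la\}$.

\begin{lemma}\label{lem:goodla}
If $0<\eta\le1/24$ and $\eta\la\ge2\La|I|^{-1/p}$, then
\[
 |E_{2\la}|\le C\eta\,|E_\la|+C\eta^{-1-p}\la^{-p}\La^p.
\]
\end{lemma}

\begin{proof}
Put $\mu:=\eta\la$ and call $Q$ \emph{flat} if $\be(Q^*)\le\mu$. The hypothesis and \eqref{eq:osc} give $M^{1/s}\le\mu$ and $\osc_Iu\le\mu|I|/2$. In particular, $I_0$ is flat and $|\sm(I_0)|\le\mu$.

Let $Q$ be flat. Every interval $J\subseteq Q^*$ satisfies $|\sm(J)-\sm(Q^*)|\le4\mu|Q|/|J|$. Hence
\begin{equation}\label{eq:flat}
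 |\sm(J)-\sm(Q)|\le12\mu\le\la/2\quad\text{ if }J\subseteq Q^*\text{ and }|J|\ge|Q|/2.
\end{equation}
This applies to $J=Q'$ and $J=Q'^*$ for each child $Q'$ of $Q$, and to $J=[t,t+|Q|]$ for $t\in Q$. Define
\[
 g_t(h):=\frac{\ph(P_t(t+h))-\ph(P_t(t))}h,\qquad h>0.
\]
By \eqref{eq:hoelder} and \eqref{eq:taylor}, $|g_t(h)-\sm([t,t+h])|\le M^{1/s}\le\mu$. Thus
\begin{equation}\label{eq:model}
 |\sm(Q)-g_t(|Q|)|\le13\mu\quad\text{ if $Q$ is flat and }t\in Q.
\end{equation}
The functions $g_t$ lie in a fixed definable family. So there is a constant $K_1$ such that, for each $t$, the half-line $(0,\infty)$ splits into at most $K_1$ intervals and points on which $g_t$ is monotone.

Let $B$ be the union of the non-flat $Q$ with $|\sm(Q^*)|\le3\la$. By Proposition \ref{prop:pack} with $A=3/\eta$,
\[
 |B|\le C\eta^{-1-p}\la^{-p}\La^p.
\]
Let $t\in E_{2\la}\setminus B$. Then the dyadic intervals containing $t$ are all flat, from $I_0$ down to the first one with $|\sm|>2\la$. Indeed, let $Q\ni t$ be flat with $|\sm(Q)|\le2\la$. Its child $Q'\ni t$ has $|\sm(Q'^*)|\le3\la$ by \eqref{eq:flat}, so it is flat because $t\notin B$.

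Let $R$ be a maximal dyadic interval with $|\sm(R)|>\la$, and suppose that $R$ meets $E_{2\la}\setminus B$. It remains to show that
\begin{equation}\label{eq:local}
 |R\cap E_{2\la}\setminus B|\le C\eta|R|.
\end{equation}
The parent of $R$ is flat, so $|\sm(R)|\le3\la/2$. Equip $R$ with normalized Lebesgue measure. For $t\in R$ let $R=Q_0(t)\supset Q_1(t)\supset\cdots$ be the dyadic intervals containing $t$. Then $\sm(Q_j(t))$ is a martingale. Let $T(t)\le\infty$ be the first $j$ such that $Q_j(t)$ is not flat or $|\sm(Q_j(t))|>2\la$, and let $Y_j$ be the martingale stopped at $T$. By \eqref{eq:flat}, $|Y_{j+1}-Y_j|\le12\mu$ and $|Y_j|\le3\la$. Its limit $Y_\infty$ satisfies
\begin{equation}\label{eq:far}
 |Y_\infty-Y_0|\ge\la/2\quad\text{ on }R\cap E_{2\la}\setminus B.
\end{equation}

Define stopping times by $\nu_0:=0$ and
\[
 \nu_{i+1}:=\inf\{j>\nu_i:|Y_j-Y_{\nu_i}|\ge27\mu\}\le\infty.
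\]
Then $|Y_{\nu_{i+1}}-Y_{\nu_i}|\le39\mu$ almost everywhere. Suppose that $\nu_l(t)<\infty$. Then $\nu_0,\dots,\nu_{l-1}<T$ at $t$. Consider the decreasing sequence $h_i:=|Q_{\nu_i}(t)|$, $i<l$. By \eqref{eq:model}, the numbers $g_t(h_i)$ lie in $[-3\la,3\la]$, and consecutive ones differ by at least $\mu$. An interval on which $g_t$ is monotone thus contains at most $6/\eta+1$ of the $h_i$. Hence $l\le7K_1/\eta$.

It follows that $\nu_{l_0}=\infty$ everywhere for some integer $l_0\le8K_1/\eta$. By optional stopping, the differences $Y_{\nu_{i+1}}-Y_{\nu_i}$ are orthogonal. Therefore
\[
 \frac1{|R|}\int_R|Y_\infty-Y_0|^2\,dt\le l_0(39\mu)^2\le C\eta\la^2.
\]
Together with \eqref{eq:far} this gives \eqref{eq:local}.
\end{proof}

\subsection{End of the proof}

Fix $\eta$ so small that the factor $C\eta$ in Lemma \ref{lem:goodla} is at most $2^{-p-1}$. Since $u'$ is bounded, $\Theta:=\sup_{\la>0}\la^p|E_\la|$ is finite. For every $\la>0$,
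\[
 (2\la)^p|E_{2\la}|\le\tfrac12\Theta+C\La^p.
\]
This follows from the lemma if $\eta\la\ge2\La|I|^{-1/p}$, and from $|E_{2\la}|\le|I|$ otherwise. So $\Theta\le2C\La^p$. Letting $M$ decrease to $\Hoeld_{\al,I}(f^{(k)})$ we obtain \eqref{eq:main}. \qed

\section{Selection trees}\label{sec:trees}

\subsection{Definition}

\begin{definition}
A \emph{selection tree} for $F:X\leadsto\R^n$ consists of a finite rooted tree and continuous definable maps, called its \emph{entries}: a map $c_v:X\to\R^n$ for each leaf $v$, and a weight $b_w:X\to[0,\infty)$ for each vertex $w$ other than the root. If $w$ is not a leaf, let $r_w$ be the sum of the weights of its children. A child $w'$ of $w$ is \emph{admissible at $z$} if $b_{w'}(z)>0$ or $r_w(z)=0$. We require:
\begin{enumerate}
\item[(T1)] $|c_v-c_{v'}|\le r_w$ for all leaves $v,v'$ below $w$.
\item[(T2)] If all vertices after the root on the path to the leaf $v$ are admissible at $z$, then $c_v(z)\in F(z)$.
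\end{enumerate}
\end{definition}

\subsection{Cutting and pasting}

\begin{lemma}\label{lem:cut}
Let $\Om\subseteq\R^m$ be open and bounded. Let $b,r\in W^{1,1}(\Om)$ be bounded and continuous with $0\le b\le r$. Let $g\in SBV(\Om,\R^n)$ satisfy $|g|\le r$, and let $q\ge1$. Then there is $\tau\in(0,1/q)$ such that $\tilde g:=g\ind_{\{b\ge\tau r\}}$ belongs to $SBV(\Om,\R^n)$ and
\[
 |D\tilde g|(\Om)\le|Dg|(\Om)+q\int_\Om\big(|\nabla b|+|\nabla r|\big)\,dx.
\]
\end{lemma}

\begin{proof}
On $U:=\{r>0\}$ the function $h:=b/r$ is locally $W^{1,1}$, and $r|\nabla h|\le|\nabla b|+|\nabla r|$. By \eqref{eq:coarea} and \eqref{eq:product}, there is $\tau\in(0,1/q)$ such that $\tilde g\in SBV(U,\R^n)$ and $|D\tilde g|(U)$ obeys the stated bound.

Put $\chi_\ep:=\min\{1,(r/\ep-1)_+\}$. This continuous Sobolev function vanishes near $\Om\setminus U$. Hence $\chi_\ep\tilde g\in SBV(\Om,\R^n)$ and
\[
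 D(\chi_\ep\tilde g)=\chi_\ep\,D(\tilde g|_U)+\tilde g\otimes\nabla\chi_\ep\,dx.
\]
The last term has mass at most $2\int_{\{\ep<r<2\ep\}}|\nabla r|\,dx$, which tends to $0$ with $\ep$. Since $\chi_\ep\tilde g\to\tilde g$ uniformly on $\Om$, the derivative of $\tilde g$ in $\Om$ is the extension of $D(\tilde g|_U)$ by zero.
\end{proof}

\begin{proposition}\label{prop:paste}
If $F$ has a selection tree with $1/s$-H\"older entries, then the conclusion of Theorem \ref{thm:sel} holds for $F$. At each point, the selection equals one of the functions $c_v\circ f$.
\end{proposition}

\begin{proof}
We write $c_v,b_w,r_w$ also for the composites with $f$. They are bounded and continuous. By Theorem \ref{thm:comp}, they lie in $W^{1,1}(\Om)$, and their gradients are bounded in $L^p_w$, hence in $L^1$, by $C\|f\|_{C^{k,\al}}^{1/s}$.

Starting from the leaves, we construct for each vertex $w$ a map $y_w\in SBV(\Om,\R^n)$ with $|Dy_w|(\Om)\le C\|f\|_{C^{k,\al}}^{1/s}$ and the following property. For each $x$ we have $y_w(x)=c_v(x)$, where $v$ is a leaf reached from $w$ through vertices admissible at $f(x)$.

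For a leaf put $y_v:=c_v$. Let $w$ have the children $w_1,\dots,w_q$. Set $Y_q:=y_{w_q}$ and, for $i=q-1,\dots,1$,
\[
 Y_i:=Y_{i+1}+(y_{w_i}-Y_{i+1})\ind_{\{b_{w_i}\ge\tau_ir_w\}}.
\]
Here $\tau_i\in(0,1/q)$ is given by Lemma \ref{lem:cut}, which applies because $|y_{w_i}-Y_{i+1}|\le r_w$ by (T1). Then $y_w:=Y_1$ lies in $SBV$ and satisfies the bound. At each point $y_w=y_{w_i}$, where $i$ is the least index below $q$ with $b_{w_i}\ge\tau_ir_w$, or $i=q$ if there is none. In the latter case $b_{w_q}\ge r_w/q$. So $w_i$ is admissible in both cases.

Let $y$ be the map attached to the root. It is a selection by (T2). Finally, $|\nabla y|\le\max_v|\nabla c_v|$ almost everywhere, which completes \eqref{eq:sel}.
\end{proof}

\section{Proof of Theorem \ref{thm:sel}}\label{sec:sel}

In view of Proposition \ref{prop:paste}, it suffices to prove the following statement.

\begin{proposition}\label{prop:liptree}
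Every definable $F:X\leadsto\R^n$ with nonempty closed values has a selection tree all of whose entries $g$ satisfy
\begin{equation}\label{eq:lipentry}
 |g(z)-g(z')|\le C\,d_H(F(z),F(z')).
\end{equation}
\end{proposition}

Put $\eta:=1/(400n)$ and $\de_z(y):=\dist(y,F(z))$, so that
\begin{equation}\label{eq:dist}
 |\de_z(y)-\de_{z'}(y')|\le d_H(F(z),F(z'))+|y-y'|.
\end{equation}
For a linear subspace $W\subseteq\R^n$ with orthogonal projection $\pi_W$ let
\[
 e_z(y,R,W):=\max_{|v|\le R}\big|\de_z(y+v)-|\pi_Wv|\big|.
\]
This number is small compared to $R$ if, at scale $R$, the set $F(z)$ resembles the plane $y+W^\perp$.

\subsection{Finding a flat ball}

\begin{lemma}\label{lem:probe}
There are finitely many triples $(\xi_i,\kappa_i,W_i)$, $1\le i\le q$, with $\xi_i\in B_2(0)$ and $0<\kappa_i\le1$, such that the following holds. If $z\in X$, $c\in\R^n$, and $r:=\de_z(c)>0$, then for some $i$
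\[
 e_z(c+r\xi_i,\,2\kappa_ir,\,W_i)<\eta\kappa_ir.
\]
\end{lemma}

\begin{proof}
The compact sets $A=r^{-1}(F(z)-c)\cap\ol{B_9(0)}$ form a definable family, and $\dist(0,A)=1$. On $\ol{B_4(0)}$ the distance to $A$ equals the distance to $r^{-1}(F(z)-c)$. Let $\mathcal A$ be the closure of this family in the Hausdorff metric. It is compact.

Every $A\in\mathcal A$ is definable, by Theorem \ref{thm:limits}, and meets $B_2(0)$. So there is $\xi\in A\cap B_2(0)$ near which $A$ is a $C^1$-submanifold, of some dimension between $0$ and $n$. If $W$ is its normal space at $\xi$, then $\dist(\xi+v,A)=|\pi_Wv|+o(|v|)$. Thus, for some $\kappa\in(0,1]$,
\[
 \max_{|v|\le2\kappa}\big|\dist(\xi+v,A)-|\pi_Wv|\big|<\eta\kappa.
\]
For fixed $(\xi,\kappa,W)$ this is an open condition on $A$. Take a finite subcover of $\mathcal A$ and rescale.
\end{proof}

\subsection{One step of the iteration}

Fix $i$ and an orthonormal basis $\mathcal B_i$ of $W_i$. Given $z$ and $c$, write $r:=\de_z(c)$, $a:=c+r\xi_i$, and $R:=\kappa_ir$. Define
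\begin{align*}
 T_i(z,c)&:=a+\sum_{\mathbf e\in\mathcal B_i}\mathbf e\,\max_{v\in W_i,\,|v|\le R}\big(\langle v,\mathbf e\rangle-2\de_z(a+v)\big),\\
 \omega_i(z,c)&:=\kappa_i^{-1}\big(2\eta R-e_z(a,2R,W_i)\big)_+.
\end{align*}
These maps are definable. After the substitution $v=Rv'$, \eqref{eq:dist} shows that they are Lipschitz with respect to $d_H(F(z),F(z'))+|c-c'|$. Since $\de_z(a+v)\le4r$ for $|v|\le R$, and by Lemma \ref{lem:probe},
\begin{equation}\label{eq:step}
 |T_i(z,c)-c|\le11\sqrt n\,r,\qquad \eta r\le\sum_i\omega_i(z,c)\le2q\eta r.
\end{equation}
The point $T_i(z,c)$ approximates the intersection of $F(z)$ with $a+W_i$ in the following sense.

\begin{lemma}\label{lem:step}
Let $v_0\in W_i$ with $|v_0|\le R$, and let $\ep\ge0$. Assume that
\[
 \big|\de_z(a+v)-|v-v_0|\big|\le\tfrac12|v-v_0|+\ep\quad\text{ for all }v\in W_i,\ |v|\le R.
\]
Then $|T_i(z,c)-a-v_0|\le2\sqrt n\,\ep$ and $\de_z(T_i(z,c))\le3\sqrt n\,\ep$.
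\end{lemma}

\begin{proof}
We have $\de_z(a+v_0)\le\ep$ and $2\de_z(a+v)\ge|v-v_0|-2\ep$. Hence each maximum in the definition of $T_i$ differs from $\langle v_0,\mathbf e\rangle$ by at most $2\ep$. Both inequalities follow.
\end{proof}

If $\omega_i(z,c)>0$, the lemma applies with $v_0=0$ and $\ep=2\eta R$. It yields
\begin{equation}\label{eq:contract}
 |T_i(z,c)-a|\le4\sqrt n\,\eta R,\qquad \de_z(T_i(z,c))\le6\sqrt n\,\eta R\le R/2.
\end{equation}
In particular, $|T_i(z,c)-c|\le3r$ in this case.

\subsection{The iteration terminates}

Put $\theta:=21\sqrt n\,\eta\le1/2$. By uniform finiteness there is $K$ such that each of the sets
\[
 \mathcal R(z,y,i):=\{R>0:e_z(y,R,W_i)\le\theta R\}
\]
has at most $K$ connected components. Let $L:=qK+1$.

\begin{lemma}\label{lem:stop}
Let $z\in X$, $y_0\in\R^n$, and $y_{j+1}=T_{i_j}(z,y_j)$ for $0\le j<L$. Assume that for each $j$ either $\omega_{i_j}(z,y_j)>0$ or $\de_z(y_j)=0$. Then $y_L\in F(z)$.
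\end{lemma}

\begin{proof}
Put $r_j:=\de_z(y_j)$ and $y:=y_L$. Let $a_j$ and $R_j$ be the values of $a$ and $R$ in step $j$. Suppose that $r_L>0$. By \eqref{eq:step} all $r_j$ are then positive, so \eqref{eq:contract} holds in every step. Thus $r_{j+1}\le R_j/2\le r_j/2$ and $|y-y_j|\le6r_j$. Furthermore,
\begin{equation}\label{eq:ya}
 |y-a_j|\le6r_{j+1}+|y_{j+1}-a_j|\le40\sqrt n\,\eta R_j\le R_j.
\end{equation}
Consequently $e_z(y,2R_j,W_{i_j})\le2\eta R_j+|y-a_j|\le2\theta R_j$. That is, $2R_j\in\mathcal R(z,y,i_j)$ for all $j<L$.

By the choice of $L$, there are $j<l<L$ with $i_j=i_l=:i$ such that $2R_j$ and $2R_l$ lie in the same component of $\mathcal R(z,y,i)$. Since $R_l\le r_{j+1}$, this component contains $[2r_{j+1},2R_j]$. Hence, with $W:=W_i$,
\begin{equation}\label{eq:allscales}
 \big|\de_z(y+v')-|\pi_Wv'|\big|\le\theta\max\{|v'|,2r_{j+1}\}\quad\text{ for }|v'|\le2R_j.
\end{equation}
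Let $v_0:=\pi_W(y-a_j)$. Then $|v_0|\le R_j$ by \eqref{eq:ya}. The point $a_j+v_0$ is the point of $a_j+W$ nearest to $y$, and $y_{j+1}\in a_j+W$. So $|a_j+v_0-y|\le6r_{j+1}$.

For $v\in W$ with $|v|\le R_j$, the vector $v':=a_j+v-y$ satisfies $|v'|\le2R_j$, $|v'|\le|v-v_0|+6r_{j+1}$, and $\pi_Wv'=v-v_0$. By \eqref{eq:allscales}, Lemma \ref{lem:step} applies to step $j$ with $\ep=6\theta r_{j+1}$. We obtain
\[
 r_{j+1}\le18\sqrt n\,\theta\,r_{j+1}=378\,n\eta\,r_{j+1}<r_{j+1},
\]
a contradiction. So $r_L=0$, and $y_L\in F(z)$ because $F(z)$ is closed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:liptree}]
The vertices of the tree are the words of length at most $L$ in the letters $1,\dots,q$. Define
\[
 c_\emptyset:=0,\qquad c_{wi}(z):=T_i(z,c_w(z)),\qquad b_{wi}(z):=C_1\,\omega_i(z,c_w(z)).
\]
These maps satisfy \eqref{eq:lipentry}. Iterating the first inequality in \eqref{eq:step} gives $|c_v(z)-c_w(z)|\le C\de_z(c_w(z))$ for each leaf $v$ below $w$. The second one then yields (T1), provided that $C_1$ is large. It also shows that $r_w(z)=0$ if and only if $\de_z(c_w(z))=0$. So (T2) is Lemma \ref{lem:stop}.
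\end{proof}

\section{Proof of Theorem \ref{thm:char}}\label{sec:char}

The refinements $F_j$ are semialgebraic and have closed values. A lower semicontinuous map contained in $F$ is contained in every $F_j$. So (3) implies (2). Clearly, (4) implies (1). We show that (2) implies (3) and (4), and that (1) implies (2).

\subsection{The refinements stabilize}

The next lemma gives (2)$\,\Rightarrow\,$(3). Stabilization is classical for affine values, see \cite{FK13}. Here it comes from the generic continuity of semialgebraic set-valued maps, cf.\ \cite{DP11}.

\begin{lemma}\label{lem:stable}
$F_{\dim X+1}$ is lower semicontinuous.
\end{lemma}

\begin{proof}
We construct closed semialgebraic sets $X^j\subseteq X$ with $\dim X^j\le\dim X-j$ such that, for all $z\in X$ and $y\in F_j(z)$,
\begin{equation}\label{eq:Hj}
 \dist(y,F_j(z'))\to0\quad\text{ as }z'\to z\text{ in }X\setminus X^j.
\end{equation}
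For $j=\dim X+1$ the set $X^j$ is empty, and this is the assertion.

Take $X^0:=X$. Given $X^j$, use Hardt's theorem to partition it into finitely many semialgebraic sets over which the graph of $F_j$ is trivial. The restriction of $F_j$ to each of them is lower semicontinuous. Let $X^{j+1}$ be the complement in $X^j$ of their interiors relative to $X^j$. It is closed, and it is empty or of smaller dimension than $X^j$. Together with \eqref{eq:Hj} we get $F_{j+1}=F_j$ on $X\setminus X^{j+1}$. By the definition of $F_{j+1}$, this implies \eqref{eq:Hj} for $j+1$.
\end{proof}

\subsection{Sufficiency}

Continuous semialgebraic functions on a compact set are H\"older. So (2)$\,\Rightarrow\,$(4) follows from Proposition \ref{prop:paste} and the next statement, applied to $F_{\dim X+1}$.

\begin{proposition}
Let $X$ be compact. Every lower semicontinuous semialgebraic map $F:X\leadsto\R^n$ with nonempty closed values has a selection tree with semialgebraic entries.
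\end{proposition}

\begin{proof}
All sets and maps in this proof are semialgebraic. By Hardt's theorem and triangulation, we may assume that $X$ is a polyhedron and that the graph of $F$ is trivial over each of its open simplices $S_1,\dots,S_L$. Order them by increasing dimension, so that $X_j:=S_1\cup\dots\cup S_j$ is closed. Put $\Delta_j:=\dist(\cdot,X_j)$, with $X_0:=\emptyset$ and $\Delta_0:=1$.

For each vertex $w$ of depth $j$ we construct a continuous map $c_w:X\to\R^n$ and a compact set $D_w\subseteq X$ such that
\begin{equation}\label{eq:alive}
 c_w(z)\in F(z)\quad\text{ for }z\in D_w\cap X_j.
\end{equation}
At the root take $c:=0$ and $D:=X$.

Let $w$ have depth $j<L$. The function $\dist(c_w(z),F(z))$ is upper semicontinuous and vanishes on $D_w\cap X_j$. Its supremum over $D_w\cap\{\Delta_j\le t\}$, taken to be $0$ if this set is empty, is thus a bounded semialgebraic function of $t$ which tends to $0$ with $t$. So there are $C,\ga>0$ such that
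\[
 \dist(c_w(z),F(z))<\ep(z):=C\Delta_j(z)^\ga\quad\text{ for }z\in D_w\setminus X_j.
\]
By definable choice, $D_w\cap S_{j+1}$ is a union of cells $A_1,\dots,A_{q-1}$ carrying continuous selections $g_i$ of $F$ with $|g_i-c_w|<\ep$.

Let $h(z,\cdot):Y\to F(z)$, $z\in S_{j+1}$, be the trivialization. Write $g_i(z)=h(z,\tilde g_i(z))$ with continuous $\tilde g_i:A_i\to Y$. Open simplices and cells are retracts of open neighborhoods. Let $\pi$ and $\pi_i$ be such retractions onto $S_{j+1}$ and $A_i$. The formula $h(\pi(z),\tilde g_i(\pi_i(z)))$ extends $g_i$ continuously to a relatively open neighborhood $U_i$ of $A_i$ in $X\setminus X_j$. The extension is a selection of $F$ on $U_i\cap S_{j+1}$. After shrinking $U_i$, it satisfies $|g_i-c_w|<\ep$. We add the open set $U_q:=X\setminus(X_j\cup(D_w\cap X_{j+1}))$, with $g_q:=c_w$.

The sets $U_i$ cover $X\setminus X_j$. Let $\chi_1,\dots,\chi_q$ be a partition of unity on $X\setminus X_j$ with relatively closed supports $Z_i\subseteq U_i$. The map that equals $g_i$ on $Z_i$ and $c_w$ on $X_j$ is continuous on the compact set $Z_i\cup X_j$, since $\ep$ vanishes on $X_j$. We give $w$ the children $w_1,\dots,w_q$. We let $c_{w_i}$ be a continuous extension of this map to $X$, and set $D_{w_i}:=D_w\cap(Z_i\cup X_j)$. Then \eqref{eq:alive} holds for $w_i$.

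The leaves are the vertices of depth $L$. All leaves $v$ below a vertex $w$ of depth $j<L$ satisfy $c_v=c_w$ on $X_j$. Hence the function
\[
 r_w:=\Delta_j+\sum_{v,v'\text{ leaves below }w}|c_v-c_{v'}|
\]
vanishes exactly on $X_j$. The weights $b_{w_i}:=r_w\chi_i$, extended by $0$ on $X_j$, are continuous and have sum $r_w$. So (T1) holds. If $w_i$ is admissible at $z$, then $z\in Z_i\cup X_j$. Thus a path that is admissible at $z$ ends in a leaf $v$ with $z\in D_v$, and (T2) follows from \eqref{eq:alive}.
\end{proof}

\subsection{Necessity}

A \emph{loop at $z$} is a $C^\infty$-curve $\ga:[a,b]\to X$ such that $\ga-z$ vanishes to infinite order at $a$ and $b$. We write $y(t-)$ for the essential left limit of a $BV$-function. The following lemma gives (1)$\,\Rightarrow\,$(2) and completes the proof of Theorem \ref{thm:char}.

\begin{lemma}
Let $j,l\in\N$, $z\in X$, $a<b$, and $\ep>0$. There is a loop $\ga:[a,b]\to X$ at $z$ with $\|\ga-z\|_{C^l}\le\ep$ such that every $y\in BV((a,b),\R^n)$ with $y\in F\circ\ga$ almost everywhere satisfies $y(b-)\in F_j(z)$.
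\end{lemma}

\begin{proof}
For $j=0$ take the constant loop. Assume the lemma for $j$. Consider the open balls $B\subseteq\R^n$ with rational center and radius such that $z$ lies in the closure of
\[
 X_B:=\{z'\in X:F_j(z')\cap B=\emptyset\}.
\]
They cover $\R^n\setminus F_{j+1}(z)$. If there are none, the constant loop will do. Otherwise, list them as $B^1,B^2,\dots$, each one infinitely often. By Nash curve selection there are $C^\infty$-arcs $\ga_i:[0,1]\to X$, possibly constant, with $\ga_i(0)=z$ and $\ga_i((0,1])\subseteq X_{B^i}$.

Divide $[a,b)$ into consecutive intervals $I_1,I_2,\dots$. On the first third of $I_i$, let $\ga$ follow $\ga_i$ from $z$ to $z_i:=\ga_i(\ep_i)$, reparameterized so that all derivatives vanish at both ends. On the middle third, let $\ga$ be a loop at $z_i$ given by the induction hypothesis. On the last third, let $\ga$ return along $\ga_i$ in the same manner. By choosing first $\ep_i>0$ and then the middle loop, we achieve $\|\ga-z\|_{C^{l+i}(I_i)}\le2^{-i}\ep$. With $\ga(b):=z$ we obtain a loop at $z$ of the required size.

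Let $t_i$ be the right endpoint of the middle third of $I_i$. For $y$ as in the statement, $y(t_i-)\in F_j(z_i)$, and so $y(t_i-)\notin B^i$. Now $y(t_i-)\to y(b-)$, and each ball occurs infinitely often. Hence $y(b-)$ lies in none of the balls, and therefore $y(b-)\in F_{j+1}(z)$.
\end{proof}

\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

We identify the quotient $V\cq G$ with the closed subvariety $\si(V)\subseteq\C^N$. For $z\in\C^N$ and $t\ge0$ put $t*z:=(t^{d_j}z_j)_j$ and $\|z\|:=\max_j|z_j|^{1/d_j}$. Then $\si(ty)=t*\si(y)$ and $\|t*z\|=t\|z\|$. By this scaling, it suffices to treat maps $f$ whose components have norm at most $1$. They take values in the compact set $X:=\{z\in\si(V):\|z\|\le1\}$.

\subsection{Lifts of bounded variation}

Part (1) follows from Proposition \ref{prop:paste}, with $s=d$, and the next statement. The induction over slices is the one used in \cite{LMR12,PR21}. Here it only has to produce H\"older functions on the quotient.

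\begin{proposition}
Suppose that $\C[V]^G$ is generated in degree at most $d$. Then, over each compact semialgebraic subset of $\si(V)$, the map $z\mapsto\si^{-1}(z)$ has a selection tree with semialgebraic $1/d$-H\"older entries.
\end{proposition}

\begin{proof}
The statement does not depend on the generators, because polynomial isomorphisms are bi-Lipschitz on compact sets. By Noetherian induction we may assume it for all representations of proper reductive subgroups of $G$. If $V=V^G\oplus V'$, then $V\cq G=V^G\times V'\cq G$. So we may assume that $V^G=0$. If $\si(V)$ is a point, a single leaf with $c=0$ suffices. Otherwise we first construct the tree over $\Sigma:=\{z\in\si(V):\|z\|=1\}$.

Let $z_0\in\Sigma$, and let $y_0\in\si^{-1}(z_0)$ have a closed orbit. Its stabilizer $G'$ is reductive, and $G'\ne G$ as $y_0\ne0$. Let $W$ be a $G'$-stable complement to the tangent space of the orbit at $y_0$. By Luna's slice theorem \cite{Lu73}, the morphism $W\cq G'\to V\cq G$ induced by $y\mapsto y_0+y$ is \'etale at the origin. This has two consequences.

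First, the polynomials $\si_j(y_0+\cdot)-\si_j(y_0)$ span $\mathfrak m/\mathfrak m^2$, where $\mathfrak m\subseteq\C[W]^{G'}$ is the ideal of the origin. By the graded Nakayama lemma, their homogeneous components generate $\C[W]^{G'}$. So this algebra is generated in degree at most $d$, and the induction hypothesis applies to $W$.

Second, the morphism has a local inverse near $z_0$ which is semialgebraic and holomorphic. Since the inverse extends holomorphically to a neighborhood of $z_0$ in $\C^N$, it is Lipschitz near $z_0$.

Compose the tree for $W$ with this inverse and add $y_0$ to the maps at its leaves. We get a tree with $1/d$-H\"older entries over $\Sigma\cap\ol{B_{2\ep}(z_0)}$, for some $\ep>0$. Multiply all entries by a semialgebraic Lipschitz function $\Sigma\to[0,1]$ that equals $1$ on $B_\ep(z_0)$ and $0$ outside $B_{2\ep}(z_0)$. The entries are now defined on $\Sigma$. They satisfy (T1) everywhere and (T2) on $\Sigma\cap B_\ep(z_0)$.

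Cover $\Sigma$ by finitely many such balls $B_{\ep_i}(z_i)$. Attach the corresponding trees to a new root, with weights $C_1(\ep_i-|z-z_i|)_+$. The sum of these weights is at least a fixed positive multiple of $C_1$. So for large $C_1$ we obtain a selection tree over $\Sigma$.

Extend each entry $g$ to $\si(V)$ by $g(t*z):=tg(z)$ for $z\in\Sigma$, $t\ge0$. This preserves (T1) and (T2). If $\|z\|=1\ge\|z'\|$, then $|g(z)-g(z')|\le C|z-z'|^{1/d}$. Indeed, the function $\|\cdot\|$ and the projection to $\Sigma$ are Lipschitz on $\{1/2\le\|\cdot\|\le1\}$, while $|z-z'|\ge1/2$ if $\|z'\|<1/2$. In general, for $t:=\|z\|\ge\|z'\|$ and $t>0$,
\[
 |g(z)-g(z')|\le Ct\,|t^{-1}*z-t^{-1}*z'|^{1/d}\le C\max\{1,t\}\,|z-z'|^{1/d}.\qedhere
\]
\end{proof}

\subsection{Absolutely continuous lifts}

Let $G_c\subseteq G$ be a maximal compact subgroup, and fix a $G_c$-invariant Hermitian norm on $V$. Let $F(z)$ be the set of vectors of least norm in $\si^{-1}(z)$. The map $F$ is semialgebraic. By Kempf--Ness theory (see \cite{Sch89}), each $F(z)$ is a single $G_c$-orbit and $F:\si(V)\to V/G_c$ is continuous. The distance between two $G_c$-orbits equals their Hausdorff distance. By the {\L}ojasiewicz inequality, $F|_X$ therefore satisfies the hypothesis of Theorem \ref{thm:sel} for some integer $s\ge2$.

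Let $f:[0,1]\to X$ be of class $C^{s-1,1}$, and let $y\in SBV$ be the selection of $F\circ f$ given by that theorem. For fixed $t_0$, consider
\[
 \psi(t):=\dist\big(y(t),F(f(t_0))\big)=d_H\big(F(f(t)),F(f(t_0))\big).
\]
The first expression shows that $|D\psi|\le|Dy|$, and the second that $\psi$ is continuous. The singular part of $Dy$ is purely atomic, so $|D\psi|\le|\nabla y|\,dt$. Hence $F\circ f$ is $1$-Lipschitz for $d_H$ in the new variable $\tau(t):=\int_0^t(1+|\nabla y|)$.

A $1$-Lipschitz compact-valued map on an interval has a $1$-Lipschitz selection $\tilde y$: choose successive nearest points along finer and finer partitions, interpolate linearly, and apply the Arzel\`a--Ascoli theorem (cf.\ \cite{He71}). Then $\tilde y\circ\tau$ is an absolutely continuous lift of $f$, and its derivative is bounded by $1+|\nabla y|\in L^{s/(s-1)}_w$. This proves part (2). \qed

\end{document}
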